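\documentclass{article}

\usepackage{epigraph}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}
\newtheorem{example}[prop]{Example}
\newtheorem{question}[prop]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}

\title{Iitaka fibrations and varieties with enough symmetric differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

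\maketitle

\epigraph{\itshape Shut your eyes and see.}{---James Joyce, \textit{Ulysses - Proteus}}

\begin{abstract}
We show that the Kodaira maps of the symmetric powers of a vector bundle stabilize without any generation hypothesis. We then study smooth projective $n$-folds carrying $n$ symmetric differentials that are algebraically independent on one tangent space. Each of them is birational to a finite quotient of the product of an abelian variety and a variety of general type. In Kodaira dimension zero we find, in every dimension and degree, the optimal number of pointwise independent symmetric differentials that forces a variety to be birational to an abelian variety. Asymptotically it is one half of the rank.
\end{abstract}

\section{Introduction}

The purpose of this work is to determine how much generation is needed in the Iitaka construction of Mistretta and Urbinati \cite{MU}, and in the characterization of abelian varieties that they derive from it.

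They consider \emph{asymptotically generically generated} (AGG) bundles, those having a symmetric power generated by global sections on a dense open set. They prove that the maps to Grassmannians defined by the symmetric powers of such a bundle stabilize along multiples. They also prove that a smooth projective variety $X$ with $\kappa(X)=0$ and some $S^m\Omega_X$ globally generated is abelian, and they ask for a birational version. Mistretta \cite{Mi} obtained it for AGG cotangent bundles, assuming that $X$ has a good minimal model, and asked what happens in higher Kodaira dimension (see also \cite{EM}). The existence of good minimal models has recently been announced in general \cite{HJL}, which would make his theorem unconditional.

For the stabilization no generation is needed (Theorem \ref{iitaka}). For the cotangent bundle, let $n=\dim X$ and let $\rho_m(X)$ be the dimension of the subspace spanned by global sections in a general fibre of $S^m\Omega_X$. The AGG condition asks that $\rho_m(X)=\binom{m+n-1}{m}$ for some $m$. We only ask that
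\[
\rho_m(X)>\binom{m+n-2}{m}\qquad\text{for one } m>0,
\]
and we allow any Kodaira dimension. We prove that $X$ is then birational to a quotient $(A\times Y)/\Gamma$, with $A$ abelian, $Y$ of general type and of dimension $\kappa(X)$, and $\Gamma$ a finite group acting diagonally (Theorem \ref{structure}). The action is free if $\kappa(X)=0$, or if the symmetric differentials have no common zero on some tangent space. The latter case includes AGG cotangent bundles, so it answers the question of \cite{Mi}. When $\kappa(X)=0$ and $n\geq2$, we deduce that $X$ is birational to an abelian variety if and only if
\[
\rho_m(X)>\sum_{0\leq j\leq m/2}\binom{m-2j+n-2}{n-2}\qquad\text{for one } m>0
\]
(Theorem \ref{abelian}). Both bounds are optimal for all $n\geq 2$ and all $m$.

For $m=1$ these statements are theorems of Kawamata \cite{Kaw}. Biregular statements for semiample cotangent bundles are due to Fujiwara \cite{Fw} and H\"oring \cite{Ho}. Our proofs do not use \cite{HJL}: we show directly that the varieties in question have good minimal models. A reader who grants \cite{HJL} can omit Section \ref{open}.

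The argument has three steps. First we fibre $X$ so that all tensors on a very general fibre have constant Kodaira maps. This reduction follows the ideas around the Campana--Peternell conjecture, as in \cite{Sch}. Second, an orbit argument in the spirit of Bogomolov \cite{Bo} trivializes the cotangent bundle on a cover of an open subset of that fibre. The resulting frame may have poles, and ruling them out is the main difficulty. Third, we show that the fibration is birationally isotrivial and we study the fixed points of its monodromy.

In Section \ref{kodaira} we construct the limit of the Kodaira maps and recall the results that we need from birational geometry.

In Section \ref{open} we study open varieties with trivial cotangent bundle, and in Section \ref{constant} we apply this to varieties with constant tensors.

The last section contains the structure theorem, the characterization of abelian varieties, and examples showing that they are sharp.

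\section{Kodaira maps and generic ranks}
\label{kodaira}

\begin{notation}
Varieties are irreducible and defined over $\C$, unless stated otherwise. We write $\sigma_m(r)=\dim S^m\C^r$, so that $\sigma_0(0)=1$, $\sigma_m(0)=0$ for $m>0$, and
\begin{equation}\label{conv}
\sum_{j=0}^m\sigma_j(a)\,\sigma_{m-j}(b)=\sigma_m(a+b).
\end{equation}
For a vector bundle $E$ of rank $r\geq1$ on a normal projective variety $X$, let $\rho_m(E)$ be the rank of the evaluation map $H^0(X,S^mE)\to S^mE(x)$ at a general point $x$. We view the elements of $S^mE(x)$ as polynomials on $E(x)^*$.
\end{notation}

\subsection{Arbitrary vector bundles}

\begin{definition}
We say that $E$ is
\begin{enumerate}
\item \emph{AGG} if $\rho_m(E)=\sigma_m(r)$ for some $m>0$;
\item \emph{weakly AGG} if, for some $x$, the sections of the bundles $S^mE$, $m>0$, have no common zero on $E(x)^*\setminus\{0\}$;
\item \emph{asymptotically generically finite} (AGF) if $\rho_m(E)>\sigma_m(r-1)$ for some $m>0$.
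\end{enumerate}
\end{definition}

\begin{lemma}\label{agf}
$E$ is AGF if and only if there are $r$ sections of symmetric powers of $E$ whose values at some point are algebraically independent. In particular, AGG implies weakly AGG, which implies AGF.
\end{lemma}

\begin{proof}
Algebraic independence is an open condition on the point, by the Jacobian criterion. Given $r$ such sections, we may take them of the same degree $m$. Then $\rho_{lm}(E)\geq\sigma_l(r)$, which exceeds $\sigma_{lm}(r-1)$ for large $l$.

Conversely, let $W\neq0$ be a space of forms of degree $m$ on $\C^r$ that does not contain $r$ algebraically independent ones. The induced map $p\colon\C^r\to W^*$ has rank $e<r$ at a general point $v$, and $v\notin\ker dp_v$ by Euler's identity. Choose a linear hyperplane $H\ni v$ not containing $\ker dp_v$. Then $p|_H$ has rank $e$ at $v$, so $p(H)$ is dense in $p(\C^r)$. Hence restriction to $H$ is injective on $W$, and $\dim W\leq\sigma_m(r-1)$.
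\end{proof}

The set $\mathbf N(E)=\{m>0 \mid H^0(X,S^mE)\neq0\}$ is a semigroup. For $m\in\mathbf N(E)$, the image of the evaluation map defines the \emph{Kodaira map}
\[
\varphi_m\colon X\dashrightarrow Y_m\subseteq\G\big(H^0(X,S^mE),\rho_m(E)\big),
\]
where $Y_m$ is the closure of the image. It is constant exactly when evaluation at a general point is injective. We call $d(E)$ the transcendence degree of $\bigoplus_m H^0(X,S^mE)$ over $\C$.

\begin{theorem}[Iitaka for arbitrary vector bundles]\label{iitaka}
Suppose that $\mathbf N(E)\neq\emptyset$. There is a dominant rational map $\varphi_\G\colon X\dashrightarrow Y_\G$ such that:
\begin{enumerate}
\item every $\varphi_m$ factors through $\varphi_\G$;
\item $\varphi_m$ is birational to $\varphi_\G$ for all sufficiently large $m\in\mathbf N(E)$;
\item setting $k(X,E)=\dim Y_\G$, we have $d(E)\leq k(X,E)+r$, and equality implies that $E$ is AGF.
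\end{enumerate}
\end{theorem}

\begin{proof}
Let $I_m\subseteq H^0(X,S^mE)\otimes\C(X)$ be the kernel of evaluation at the generic point. Its field of definition is $\C(Y_m)$. If $s$ is a nonzero section of $S^lE$, then $I_m$ is the preimage of $I_{m+l}$ under multiplication by $s$, because a symmetric algebra is a domain. This multiplication is defined over $\C$, so $\C(Y_m)\subseteq\C(Y_{m+l})$.

The fields $\C(Y_m)$ therefore form a directed family. Their union $K_\G$ is a subfield of $\C(X)$, hence is finitely generated, and so equals some $\C(Y_{m_0})$. Every large $m\in\mathbf N(E)$ satisfies $m-m_0\in\mathbf N(E)$. This gives (1) and (2), with $Y_\G=Y_{m_0}$.

Let $s_1,\dots,s_{d(E)}$ be algebraically independent sections of the same degree $m$. Their relations of degree $l$ over $\C(X)$ form the preimage of $I_{lm}$ under a map defined over $\C$, so they are defined over $K_\G$. Hence the $s_i$ have the same transcendence degree $e\leq r$ over $K_\G$ as over $\C(X)$, and $d(E)\leq k(X,E)+e$. If $e=r$, Lemma \ref{agf} applies.
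\end{proof}

\begin{remark}
In \cite{MU} the bundle is AGG and the stabilization is proved along multiples. By (3), every big bundle is AGF and has $k(X,E)=\dim X$. A lower bound for $k(X,E)$ was given earlier by Jow (see \cite{BGR}), and we claim no novelty for (3) when $E$ is AGG.
\end{remark}

\subsection{The cotangent bundle}

A smooth projective variety $X$ is called (weakly) AGG or AGF if $\Omega_X$ is, and $\rho_m(X)=\rho_m(\Omega_X)$. By convention a point has all these properties. Sections of $\Omega_X^{\otimes m}$ pull back to regular sections under any dominant rational map from a smooth variety. So the three properties are birationally invariant and pass to generically finite covers.

We use the following results. In each of them the varieties are projective.
\begin{enumerate}
\item[(R1)] If $X$ is smooth and not uniruled, then $K_X$ is pseudo-effective \cite{BDPP}, and every torsion-free quotient of $\Omega_X^{\otimes m}$ has pseudo-effective determinant \cite{CP}.
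\item[(R2)] If $X$ is smooth, $\kappa(X)=0$ and $q(X)=\dim X$, then $X$ is birational to an abelian variety \cite{Kaw}.
\item[(R3)] Let $X\to Z$ be surjective with connected fibres, with $X$ smooth and $Z$ normal. If a very general fibre has a good minimal model, then $X$ has one over $Z$ (\cite[\S3]{Fn}, \cite{HX}). If moreover $X\to Z$ is the Iitaka fibration, then $X$ has a good minimal model \cite{Lai}.
\item[(R4)] If $h\colon X\to W$ is a contraction, $X$ is klt and $K_X\sim_\Q h^*L$, then $L\sim_\Q K_W+\Delta$ for a klt pair $(W,\Delta)$ \cite{Am}.
\item[(R5)] If $(W,\Delta)$ is klt and $K_W+\Delta$ is big over a normal variety of maximal Albanese dimension, then $(W,\Delta)$ has a good minimal model \cite[Theorem 1.1]{BC}.
\item[(R6)] A regular $1$-form on the smooth locus of a klt variety extends to any resolution \cite{GKKP}.
\end{enumerate}

When $K_X$ is pseudo-effective, we write $L\preceq K_X$ if $cK_X-L$ is pseudo-effective for some $c>0$. This relation is preserved by sums. It is also preserved by pull-back under generically finite morphisms of smooth projective varieties, since ramification divisors are effective.

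\begin{lemma}\label{bounded}
\begin{enumerate}
\item If $X$ is AGF, then $K_X$ is pseudo-effective.
\item Let $K_X$ be pseudo-effective and let $\mathcal Q$ be a torsion-free quotient of $\Omega_X$ with $\det\mathcal Q\preceq K_X$. Then $\det\mathcal F\preceq K_X$ for every subsheaf $\mathcal F\subseteq(\mathcal Q^{\otimes m})^{**}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is uniruled, a free rational curve passes through a general point. On it $\Omega_X$ is the sum of a negative bundle and a trivial bundle of rank less than $n=\dim X$. All symmetric differentials restrict to symmetric powers of the trivial part, so $\rho_m(X)\leq\sigma_m(n-1)$. Thus (1) follows from (R1).

For (2), the quotient of $(\mathcal Q^{\otimes m})^{**}$ by the saturation of $\mathcal F$ agrees in codimension one with a quotient of $\Omega_X^{\otimes m}$. By (R1), $\det(\mathcal Q^{\otimes m})-\det\mathcal F$ is pseudo-effective, and the first term is a multiple of $\det\mathcal Q$.
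\end{proof}

\section{Parallelizable open varieties}
\label{open}

The $1$-forms on a parallelizable open variety need not be closed, so Hodge theory does not apply to them directly. We use instead the following results on an algebraic flat connection over a smooth quasi-projective variety $U$.
\begin{enumerate}
\item[(R7)] Spread the connection out over a finitely generated subring of $\C$. At every closed point of a dense open subset of the base, its $p$-support is Lagrangian \cite[Theorem 2.2.1]{Bi}. The $p$-support is the joint spectrum of the $p$-curvature operators, a closed subset of the cotangent bundle of the Frobenius twist.
\item[(R8)] If the $p$-curvature is nilpotent at all these closed points, then the connection has regular singularities (\cite[Theorem 13.0]{Ka}, applied on curves). A regular connection with trivial monodromy is algebraically trivial \cite{De}.
\item[(R9)] If $\pi_1(U)$ has a Zariski dense representation in a semisimple group of positive dimension, then a proper birational modification of a finite \'etale cover of $U$ dominates a positive-dimensional variety of log general type \cite[Corollary B]{CDY}.
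\end{enumerate}
Bounding the characteristic polynomial of the $p$-curvature by characteristic zero data is a device used for instance in \cite{EG}.

\begin{prop}\label{irregular}
Let $U$ be a smooth quasi-projective variety of dimension $n>0$, with $\Omega_U$ trivial and $\oo(U)=\C$. Then some connected finite \'etale cover of $U$ has a smooth projective compactification with positive irregularity.
\end{prop}

\begin{proof}
Suppose not. Every connected finite \'etale cover $U'$ has $\oo(U')=\C$, since its functions are integral over $\oo(U)$. Write $U'=Y'\setminus\bigcup D_i$, with $Y'$ smooth and projective and the $D_i$ prime divisors. As $q(Y')=0$, a linear relation among the classes of the $D_i$ would give a nonconstant unit on $U'$. The Gysin sequence then shows that
\begin{equation}\label{b1}
H^1(U',\C)=0\quad\text{for every such }U'.
\end{equation}

Let $\g=H^0(U,T_U)$. It is a Lie algebra of dimension $n$, and $T_U=\oo_U\otimes\g$. Fix a basis $\xi_i$, with dual basis $\omega_i$. A form in $\g^*$ is closed exactly when it vanishes on $[\g,\g]$. By \eqref{b1} and the algebraic de Rham theorem, such a form is the differential of a regular function, hence zero. Thus $\g=[\g,\g]$. Consider the flat connection on $\oo_U\otimes\g$ given by
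\[
\nabla_\xi(h\otimes v)=\xi(h)\otimes v+h\otimes[\xi,v],\qquad \xi,v\in\g.
\]

\emph{The connection is regular.} Write $U=Y\setminus D$, with $Y$ smooth and projective and $D$ a reduced normal crossing divisor. Let $N$ bound the pole orders of the $\xi_i$ and $\omega_i$ along $D$. Spread everything out, and let $k$ be the algebraic closure of the residue field at a closed point of the base, of characteristic $p$. After shrinking the base, we may assume that (R7) applies, that $\g_k$ is perfect, and, by semicontinuity, that
\begin{equation}\label{semi}
H^0\big(Y_k,\oo(n(2N+1)D)\big)=k.
\end{equation}
For $\xi\in\g_k$, the operator $\nabla_\xi$ is the sum of the commuting operators $\xi$ and $\ad\xi$. The $p$-curvature is therefore
\[
\psi(\xi)=\nabla_\xi^p-\nabla_{\xi^p}=(\ad\xi)^p-\sum_i\omega_i(\xi^p)\ad\xi_i .
\]
Applying $\xi$ to a function raises its pole order along $D$ by at most $N+1$. So the entries of $\psi(\xi)$ have poles of order at most $p(N+1)+N\leq p(2N+1)$. The coefficients of its characteristic polynomial have poles of order at most $np(2N+1)$.

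Since $\psi(\xi)$ commutes with $\nabla$ \cite[\S5]{Ka}, these coefficients have zero differential. They are thus $p$-th powers of elements of the space \eqref{semi}, so they are constant. In the trivialization given by the $\xi_i$, the $p$-support is then contained in finitely many graphs of constant $1$-forms. Being Lagrangian, it is a union of such graphs, and the corresponding forms are closed. As $\g_k$ is perfect, these forms vanish. Hence the $p$-curvature is nilpotent, and $\nabla$ is regular by (R8).

\emph{The monodromy is finite.} Pass to a finite \'etale cover on which the Zariski closure $H$ of the monodromy is connected. If $H$ is not solvable, we apply (R9) to its quotient by the radical. Two independent log pluricanonical forms on the resulting variety pull back to regular sections of some $(\Omega^j_{U'})^{\otimes l}$, for a finite \'etale cover $U'$, and their ratio is a nonconstant function. This is impossible, because that bundle is trivial and $\oo(U')=\C$. So $H$ is solvable. If it were nontrivial, it would surject onto $\G_m$ or $\G_a$, and the fundamental group would have an infinite abelian quotient, against \eqref{b1}. Hence $H$ is trivial.

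By (R8), on a finite \'etale cover $U'$ the bundle $\oo\otimes\g$ has a frame of regular horizontal sections. They are constant, since $\oo(U')=\C$. So $\g$ is abelian as well as perfect, which contradicts $n>0$.
\end{proof}

\section{Varieties with constant tensors}
\label{constant}

\subsection{Fixed points}

The following computation extends the one made in \cite{Mi} for homotheties.

\begin{lemma}\label{free}
Let a finite group $\Gamma$ act faithfully on an abelian variety $A$, not necessarily fixing the origin, and let it act on a smooth projective variety $Y$. Let $X$ be a smooth projective model of $(A\times Y)/\Gamma$. Suppose that $X$ is weakly AGG, or that $Y$ is a point and $X$ is AGF. Then $\Gamma$ acts freely on $A\times Y$.
\end{lemma}

\begin{proof}
Let $\pi\colon A\times Y\dashrightarrow X$ be the quotient map and $V=T_0A$. For $s\in H^0(X,S^m\Omega_X)$ we have
\[
\pi^*s\in\bigoplus_j S^jV^*\otimes H^0(Y,S^{m-j}\Omega_Y).
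\]
Call $p_s\in S^mV^*$ the component with $j=m$. Then $\pi^*s(v,0)=p_s(v)$ at every point.

Suppose that $\gamma\in\Gamma$, of order $e>1$, has a fixed point, and let $\mu=\exp(2\pi i/e)$. Centre at this point linear coordinates $z_i$ on $A$ and local coordinates $y_j$ on $Y$, in which $\gamma$ is diagonal with eigenvalues $\mu^{a_i}$ and $\mu^{b_j}$, where $1\leq a_i,b_j\leq e$. By faithfulness we may assume $a_1<e$. Consider the arc $\alpha$ given by
\[
z_i=c_it^{a_i},\qquad y_j=c'_jt^{b_j+me}.
\]
For general constants it is not contained in the indeterminacy locus of $\pi$, so $\pi\circ\alpha$ is holomorphic near $t=0$. Since $\alpha(\mu t)=\gamma\alpha(t)$, the map $\pi\circ\alpha$ is a holomorphic function of $t^e$. Therefore $\alpha^*\pi^*s$ is divisible by $t^{m(e-1)}$.

Each $\alpha^*dy_j$ is divisible by $t^{me}$. It follows that $p_s\big((c_ia_it^{a_i-1})_i\big)$ is divisible by $t^{m(e-1)}$ for general $c_i$. Distinct monomials of $p_s$ give distinct monomials in the $c_i$, and a monomial involving $dz_1$ has order less than $m(e-1)$ in $t$. Hence no $p_s$ involves $dz_1$.

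If $Y$ is a point, this gives $\rho_m(X)\leq\sigma_m(\dim X-1)$ for all $m$. In any case, the image of $(\partial/\partial z_1,0)$ at a general point is a common zero of all symmetric differentials of positive degree. As the absence of common zeros is an open condition on $X$, both hypotheses lead to a contradiction.
\end{proof}

\subsection{Trivializing the cotangent bundle}

\begin{definition}
A smooth projective variety $X$ has \emph{constant tensors} if, for every $m$, evaluation of $H^0(X,\Omega_X^{\otimes m})$ at a general point is injective.
\end{definition}

The same injectivity then holds for direct summands of sums of the bundles $\Omega_X^{\otimes m}$. In particular $\rho_m(X)=h^0(X,S^m\Omega_X)$.

\begin{lemma}\label{frame}
Let $X$ be AGF with constant tensors. There is a reduced, possibly empty, divisor $D\preceq K_X$ such that $\oo(X\setminus D)=\C$ and some connected finite \'etale cover of $X\setminus D$ has trivial cotangent bundle.
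\end{lemma}

\begin{proof}
Let $n=\dim X$. Choose a point $x$ at which all the evaluation maps above are injective, and $s_1,\dots,s_n\in H^0(X,S^m\Omega_X)$ algebraically independent at $x$. Let $P\to X$ be the bundle of frames of $T_X$. Writing the $s_i$ in a frame gives a $GL_n$-equivariant morphism
\[
\Phi\colon P\to W=\big(S^m(\C^n)^*\big)^{\oplus n}.
\]
The set $O=\Phi(P_x)$ is an orbit, and it is a cone. The stabilizer of a point $w\in O$ is finite, because it acts faithfully on $\C(z_1,\dots,z_n)$ and fixes $n$ algebraically independent polynomials.

If $h$ is a homogeneous polynomial of degree $l$ on $W$, then $h\circ\Phi$ is a section of $S^{lm}(\Omega_X^{\oplus n})$. This bundle is a direct summand of a sum of copies of $\Omega_X^{\otimes lm}$. If $h$ vanishes on $O$, the section vanishes at $x$, hence identically. Thus $\Phi(P)\subseteq\overline O$.

Now choose $h$ vanishing on the closed cone $\overline O\setminus O$ but not on $O$, and put $\tau=h\circ\Phi\neq0$. Wherever $\tau(y)\neq0$, the orbit $\Phi(P_y)$ equals $O$. Over this open set, $\Phi^{-1}(w)$ is a principal bundle under the finite stabilizer, and it carries a tautological frame. Let $D$ be the union of the divisors on which $\tau$ vanishes. By purity of the branch locus, the cover extends to a finite \'etale cover of $X\setminus D$. The frame extends too, being defined outside a set of codimension at least two. We take a connected component.

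A nonzero component of $\tau$ gives an inclusion $\oo(D)\subseteq\Omega_X^{\otimes lm}$, so $D\preceq K_X$ by Lemma \ref{bounded}. For every $j>0$, evaluation at $x$ is injective on $H^0(X,\oo(jD))\subseteq H^0(X,\Omega_X^{\otimes jlm})$, and its image has dimension at most one. Hence $\oo(X\setminus D)=\C$.
\end{proof}

The next statement is the inductive step in the proof of Theorem \ref{structure}.

\begin{prop}\label{core}
Let $X$ be AGF with constant tensors, of dimension $n>0$. Assume that all AGF varieties of smaller dimension have good minimal models. Then $X$ is birational to the quotient of an abelian variety by a free action of a finite group.
\end{prop}

\begin{proof}
By Lemma \ref{frame} and Proposition \ref{irregular}, and after taking a Galois closure, we have a connected finite \'etale Galois cover $U\to X\setminus D$, with group $G$, such that $\Omega_U$ is trivial, $\oo(U)=\C$, and a smooth projective compactification $Y$ of $U$ has irregularity $q>0$. We may assume that the cover extends to a morphism $\pi\colon Y\to X$. Then $Y\setminus U$ is the support of $\pi^*D$, and $\pi^*D\preceq K_Y$.

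Put $V=H^0(U,\Omega_U)$. All tensors on $U$ have constant coefficients in a basis of $V$. In particular $\kappa(Y)\leq0$. Also $Y$ is AGF, since it covers $X$.

\emph{The Albanese fibres are AGF.} The forms in $V_0=H^0(Y,\Omega_Y)\subseteq V$ are pointwise independent on $U$, so the Albanese map is surjective. Let $Y\to T\to\mathrm{Alb}(Y)$ be its Stein factorization and $F$ a general fibre of $Y\to T$. Then $\dim F=n-q$, and the conormal bundle of $F$ is $V_0\otimes\oo_F$. Suppose that $\dim F>0$, and set
\[
M_j=S^j(V/V_0)\cap H^0(F,S^j\Omega_F)\subseteq H^0(F\cap U,S^j\Omega_F).
\]
Evaluation at any point of $F\cap U$ is injective on $M_j$, so $\dim M_j\leq\rho_j(F)$. Filter $H^0(Y,S^m\Omega_Y)\subseteq S^mV$ by the powers of the ideal generated by $V_0$. Restricting to $F$, we see that the graded pieces embed in the spaces $S^{m-j}V_0\otimes M_j$. If $F$ were not AGF, \eqref{conv} would give
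\[
h^0(Y,S^m\Omega_Y)\leq\sum_j\sigma_{m-j}(q)\,\sigma_j(n-q-1)=\sigma_m(n-1)
\]
for all $m$, a contradiction. So $F$ has a good minimal model by assumption. This is also true if $F$ is a point.

\emph{A minimal model of $Y$.} By (R3), $Y$ has a good minimal model $Y_0$ over $T$. Let $h\colon Y_0\to W$ be its relative canonical contraction. By (R4) we have $K_{Y_0}\sim_\Q h^*(K_W+\Delta)$, with $(W,\Delta)$ klt and $K_W+\Delta$ ample over $T$. As $T$ contains no rational curve, the cone theorem shows that $K_W+\Delta$ is nef. It is then semiample by (R5). Since $\kappa(Y)\leq0$, we get $K_{Y_0}\sim_\Q0$.

\emph{The frame has no poles.} Pushing forward the relation $\pi^*D\preceq K_Y$, we find that the image of $-\pi^*D$ on $Y_0$ is pseudo-effective. So every component of $Y\setminus U$ is contracted by $Y\dashrightarrow Y_0$. The forms in $V$ are therefore regular in codimension one on $Y_0$, and by (R6) they are regular on $Y$. Thus $q=n$, and by (R2) $Y$ is birational to an abelian variety $A$. The birational action of $G$ on $A$ is regular, and it is free by Lemma \ref{free}.
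\end{proof}

\section{Iitaka-type properties for the cotangent bundle}
\label{last}

\subsection{The structure theorem}

\begin{lemma}\label{fibration}
Let $K_X$ be pseudo-effective. After replacing $X$ by a smooth birational model, there is a surjective morphism $f\colon X\to Z$ with connected fibres, onto a smooth projective variety, such that $f^*H\preceq K_X$ for $H$ ample and a very general fibre $F$ has constant tensors. If $X$ is AGF, so is $F$.
\end{lemma}

\begin{proof}
Among all fibrations of smooth models with $f^*H\preceq K_X$, including the map to a point, choose one with $\dim Z$ maximal. We may assume $\dim F>0$. Let $\mathcal Q$ be $\Omega_{X/Z}$ modulo torsion. As $K_X-f^*K_Z-\det\mathcal Q$ is effective and $-f^*K_Z\preceq K_X$, we have $\det\mathcal Q\preceq K_X$.

Given $m$, choose $l$ such that $f_*(\mathcal Q^{\otimes m})^{**}\otimes\oo(lH)$ is globally generated. Let $\mathcal F\subseteq(\mathcal Q^{\otimes m})^{**}\otimes f^*\oo(lH)$ be the subsheaf generated by all global sections. By Lemma \ref{bounded}, $\det\mathcal F\preceq K_X$. By base change, the sections of $\mathcal F$ restrict onto $H^0(F,\Omega_F^{\otimes m})$.

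Suppose that evaluation of $H^0(F,\Omega_F^{\otimes m})$ at a general point is not injective. Then the Kodaira map of $\mathcal F$ is nonconstant on $F$. Through the Pl\"ucker embedding it is a map $\varphi$ to a projective space, given by sections of $\det\mathcal F$. On a model where $\varphi$ is a morphism, we have $f^*H+\varphi^*\oo(1)\preceq K_X$. Take the Stein factorization of $(f,\varphi)$ and resolve its base. The divisor $f^*H+\varphi^*\oo(1)$ comes from a big divisor on the new base, whose dimension exceeds $\dim Z$. This contradicts maximality, so $F$ has constant tensors.

Finally, the conormal bundle of $F$ is trivial, so the conormal sequence gives
\[
\rho_m(X)\leq h^0(F,S^m\Omega_X|_F)\leq\sum_j\sigma_{m-j}(\dim Z)\,h^0(F,S^j\Omega_F).
\]
Here $h^0(F,S^j\Omega_F)=\rho_j(F)$. By \eqref{conv}, if $F$ is not AGF then neither is $X$.
\end{proof}

\begin{lemma}\label{isotrivial}
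Let $\mathcal A\to B$ be a projective abelian scheme over a smooth variety, with $\dim\mathcal A=n$. Suppose that $n$ regular symmetric differentials on $\mathcal A$ are algebraically independent at some point. Then the geometric generic fibre is defined over $\C$.
\end{lemma}

\begin{proof}
Near a general point $b\in B$, write the fibres as $V/\Lambda$, with periods $\lambda$ depending holomorphically on the base. For $w\in T_bB$, extend $\lambda(b)\mapsto d\lambda_b(w)$ to an $\mathbb R$-linear map $\beta_w\colon V\to V$. Write $\beta_w=\beta'_w+\beta''_w$, with $\beta'_w$ linear and $\beta''_w$ antilinear. Then $\beta''_w$ is the Kodaira--Spencer class of $w$.

Along the fibre over $b$, a symmetric differential is a function $p(u;v,w)$, entire in $u\in V$ and polynomial in $(v,w)\in V\oplus T_bB$, such that
\[
p(u+\lambda;v+\beta_w(\lambda),w)=p(u;v,w)\qquad(\lambda\in\Lambda).
\]
Hence $\tilde p(u;v,w)=p(u;v+\beta_w(u),w)$ is periodic in $u$, and its coefficients are bounded. So $p(u;v,w)=\tilde p(u;v-\beta_w(u),w)$ has polynomial growth in $u$, and is a polynomial in $u$. Then $\tilde p$ is a bounded polynomial in $u$ and $\bar u$, so it is independent of $u$.

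The function $p(u;v+\beta'_w(u)+\beta''_w(u'),w)$ is holomorphic in $u$, antiholomorphic in $u'$, and constant on the diagonal $u=u'$. It is therefore constant in $(u,u')$, which gives
\[
p(u;v+\beta''_w(u'),w)=p(u;v,w).
\]
If $\beta''\neq0$, all symmetric differentials are constant along one line through a general $(v,w)$. Any $n$ of them then have zero Jacobian, against the hypothesis. So the Kodaira--Spencer map vanishes at a general point, and the moduli map is constant.
\end{proof}

\begin{theorem}[Iitaka for AGF cotangent bundles]\label{structure}
Let $X$ be a smooth projective variety of dimension $n$, with $\rho_m(X)>\sigma_m(n-1)$ for some $m>0$. Then:
\begin{enumerate}
\item $X$ has a good minimal model, and in particular $\kappa(X)\geq0$;
\item $X$ is birational to $(A\times Y)/\Gamma$, where $A$ is an abelian variety, $Y$ is a smooth projective AGF variety of general type with $\dim Y=\kappa(X)$, and $\Gamma$ is a finite group acting diagonally, faithfully on $A$;
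\item if $\kappa(X)=0$, or if $X$ is weakly AGG, then $\Gamma$ acts freely on $A\times Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$. Take $f\colon X\to Z$ as in Lemma \ref{fibration}. If $\dim F=0$, then $K_X$ is big, (1) holds by (R3), and we take $Y=X$. Otherwise, by Proposition \ref{core}, $F$ is birational to an \'etale quotient of an abelian variety.

By (R3), $X$ has a good minimal model $X_0$ over $Z$. Let $h\colon X_0\to W$ be the relative canonical contraction, so that $K_{X_0}\sim_\Q h^*L$. Since $\kappa(F)=0$, the map $W\to Z$ is birational, and the pull-back $H_W$ of $H$ is big. From $f^*H\preceq K_X$ we get that $cL-H_W$ is pseudo-effective for some $c>0$. So $L$ is big, $\kappa(X)=\dim Z$, and $f$ is birational to the Iitaka fibration. Now (1) follows from (R3).

For (2), let $K=\C(Z)$, and work inside an algebraic closure of $\C(X)$. The geometric generic fibre $X_{\overline K}$ is isomorphic, as a scheme, to a very general fibre. So it has a finite \'etale cover that is birational to an abelian variety over $\overline K$. The function field of this cover has finitely many conjugates over $\C(X)$, each corresponding to a finite \'etale cover of $X_{\overline K}$. Their compositum $M$ is normal over $\C(X)$. It is the function field of an abelian variety over $\overline K$, because finite \'etale covers of abelian varieties are abelian.

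This abelian variety spreads out to an abelian scheme with a dominant, generically finite rational map to $X$. By Lemmas \ref{agf} and \ref{isotrivial}, $M=\overline K(A)$ for a complex abelian variety $A$. Let $K'/K$ be a finite Galois extension, so large that $K'(A)$ contains $\C(X)$ and all conjugates over $\C(X)$ of a set of generators of $\C(A)$. Then $K'(A)/\C(X)$ is a finite Galois extension, and the same holds for any larger $K'$.

Its group $\Gamma$ preserves $K'$. Let $Y$ be an equivariant smooth projective model of $K'$. Birational maps of abelian varieties are isomorphisms, and endomorphisms of $A_{K'}$ are defined over $\C$. So $\Gamma$ acts on $A\times Y$ by
\[
\gamma(a,y)=(u_\gamma a+t_\gamma(y),\gamma y),\qquad u_\gamma\in\mathrm{Aut}(A,0),\quad t_\gamma\colon Y\to A,
\]
with $t_{\delta\gamma}(y)=u_\delta t_\gamma(y)+t_\delta(\gamma y)$. Put $N=|\Gamma|$ and $b=\sum_\delta u_\delta^{-1}t_\delta$. The cocycle relation gives
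\[
Nt_\gamma(y)=u_\gamma b(y)-b(\gamma y).
\]
Enlarge $K'$, and with it $\Gamma$ and $Y$, so that $b=Nb'$ for some $b'\colon Y\to A$. In the coordinate $a+b'(y)$, the translation part of $\gamma$ becomes $t_\gamma(y)+b'(\gamma y)-u_\gamma b'(y)$. This is killed by $N$, hence constant, so the action is diagonal. Dividing $Y$ by the kernel of the action on $A$, and resolving equivariantly, we make $\Gamma$ faithful on $A$.

Since $A\times Y$ is generically finite over $X$, we have $\kappa(Y)\geq\kappa(X)=\dim Y$, so $Y$ is of general type. Moreover $A\times Y$ is AGF, and $\rho_m(A\times Y)=\sum_j\sigma_{m-j}(\dim A)\rho_j(Y)$. By \eqref{conv}, $Y$ is AGF. This proves (2), and (3) is Lemma \ref{free}.
\end{proof}

\begin{corollary}\label{product}
A smooth projective variety $X$ is weakly AGG if and only if it has a finite \'etale cover birational to $A\times Y$, with $A$ abelian and $Y$ weakly AGG of general type.
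\end{corollary}

\begin{proof}
By the K\"unneth formula, $A\times Y$ is weakly AGG exactly when $Y$ is. So the direct implication follows from Theorem \ref{structure} and the birational invariance of the fundamental group.

Conversely, we may assume that the cover $X'\to X$ is Galois and weakly AGG. Let $v$ be a nonzero tangent vector at a general point of $X$. Some symmetric differential of positive degree on $X'$ is nonzero on all the finitely many lifts of $v$. The product of its conjugates descends to $X$ and is nonzero on $v$.
\end{proof}

\begin{example}
The inequality in Theorem \ref{structure} cannot be weakened. For $n\geq2$, let $X$ be the product of an abelian $(n-2)$-fold and a non-isotrivial elliptic surface over a curve of genus at least $2$. It has $n-1$ generically independent $1$-forms, so $\rho_m(X)\geq\sigma_m(n-1)$ for all $m$. Its Iitaka fibration is not birationally isotrivial, so (2) fails.
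\end{example}

\begin{example}
The action need not be free in general. Let $C\to B$ be a double cover of a curve of genus at least $2$, branched at two points. Let $E$ be an elliptic curve with coordinate $z$, and let $X\to B$ be the minimal resolution of $(E\times C)/\{\pm1\}$. If $\beta$ is a nonzero pluricanonical form on $B$ vanishing to high order at the branch points, then $\beta\cdot dz^2$ is regular on $X$. Together with a $1$-form from $B$, it shows that $X$ is AGF.

Here $\kappa(X)=1$, and the two fibres of type $I_0^*$ give $\chi(\oo_X)=1$. A free quotient of $A\times Y$ with $\dim A=1$ would have $\chi(\oo)=0$.
\end{example}

\subsection{Abelian varieties}

For $n\geq2$ set
\[
b_m(n)=\sum_{0\leq j\leq m/2}\sigma_{m-2j}(n-1).
\]
This is the number of monomials of degree $m$ in $n$ variables whose first exponent is even. We have $b_1(n)=n-1$, and $b_m(n)/\sigma_m(n)\to1/2$ as $m\to\infty$.

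\begin{theorem}\label{abelian}
Let $X$ be a smooth projective variety of dimension $n\geq2$ with $\kappa(X)=0$.
\begin{enumerate}
\item $X$ is birational to an \'etale quotient of an abelian variety if and only if $\rho_m(X)>\sigma_m(n-1)$ for some $m>0$.
\item $X$ is birational to an abelian variety if and only if $\rho_m(X)>b_m(n)$ for some $m>0$.
\end{enumerate}
In every dimension $n\geq2$ there is such an $X$, not birational to an abelian variety, with $\rho_m(X)=b_m(n)$ for all $m$.
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{structure} and Corollary \ref{product}. An abelian variety has $\rho_m=\sigma_m(n)>b_m(n)$ for every $m>0$.

Conversely, suppose that $\rho_m(X)>b_m(n)$. Since $b_m(n)\geq\sigma_m(n-1)$, we may assume by (1) that $X=A/\Gamma$, with $\Gamma$ acting freely. Then $\rho_m(X)=\dim\big(S^mH^0(A,\Omega_A)\big)^\Gamma$.

Suppose that some $\gamma\in\Gamma$ is not a translation. Its linear part has the eigenvalue $1$, since otherwise $\gamma-\mathrm{id}$ would be surjective and $\gamma$ would have a fixed point. Choose a basis of eigenforms $x_1,\dots,x_n$, where $x_1$ is not invariant and $x_2$ is. Fix a monomial $w$ of degree $m-e$ in $x_3,\dots,x_n$. Among the monomials $x_1^ax_2^{e-a}w$, $0\leq a\leq e$, no two consecutive ones are $\gamma$-invariant. So at most $\lfloor e/2\rfloor+1$ of them are invariant, which is the number of even values of $a$. Summing over $w$ gives $\rho_m(X)\leq b_m(n)$, a contradiction. Hence $\Gamma$ acts by translations and $X$ is abelian.

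For the last assertion, take an elliptic curve $E$ and an abelian $(n-1)$-fold $A'$ with a point $\tau$ of order $2$. The quotient of $E\times A'$ by $(z,a)\mapsto(-z,a+\tau)$ has $\rho_m=b_m(n)$ and irregularity $n-1$.
\end{proof}

The next example shows that $\kappa(X)$ cannot be replaced by $k(X,\Omega_X)$ in this theorem. The computation is of the kind found in \cite{Sa}.

\begin{example}
Let $X\to A$ be a double cover of an abelian surface, branched along a smooth ample curve $B$, with ramification curve $R\sim K_X$. Then $X$ is AGG and of general type, and $R^2=B^2/2$.

A general $1$-form from $A$ has $B^2$ simple zeros on $X$, all lying on $R$. They correspond to a general fibre of the Gauss map of $B$. The form defines a divisor $S\in|\oo_{\pp(\Omega_X)}(1)|$, isomorphic to the blow-up of these zeros, and $\oo(1)|_S$ is the class of the strict transform $\widetilde R$. This is an irreducible curve with $\widetilde R^2=-B^2/2<0$, so $h^0(S,\oo(j))=1$ for all $j\geq0$. By induction on $m$ we get $h^0(X,S^m\Omega_X)\leq m+1$. Hence all Kodaira maps are constant.

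Thus $k(X,\Omega_X)=0$ while $\kappa(X,\det\Omega_X)=2$. This answers negatively the questions in \cite{MU} on the equality $k(X,E)=\kappa(X,\det E)$ and on AGG varieties with $k(X,\Omega_X)=0$. It also shows that the assertion on the latter in the arXiv version of \cite[\S6.1]{Mi} does not hold.
\end{example}

One would like to count global sections without looking at their values. We obtain this only under an additional hypothesis.

\begin{corollary}\label{count}
Let $X$ be a smooth projective $n$-fold with a good minimal model. Then $d(\Omega_X)\leq n+\kappa(X)$, and in case of equality Theorem \ref{structure} applies to $X$. If $\kappa(X)=0$, then Theorem \ref{abelian} holds with $h^0(X,S^m\Omega_X)$ in place of $\rho_m(X)$.
\end{corollary}

\begin{proof}
We may assume $\mathbf N(\Omega_X)\neq\emptyset$. On a model where $\varphi_m$ and the Iitaka fibration are morphisms, Lemma \ref{bounded} gives $\varphi_m^*\oo(1)\preceq K_X$. The same relation holds on a very general Iitaka fibre, which has a minimal model with torsion canonical class. Pushing forward a general member of $|\varphi_m^*\oo(1)|$ to that model shows that $\varphi_m$ is constant on the fibre. Hence $k(X,\Omega_X)\leq\kappa(X)$, and we apply Theorem \ref{iitaka}(3). If $\kappa(X)=0$, every $\varphi_m$ is constant, so $\rho_m(X)=h^0(X,S^m\Omega_X)$.
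\end{proof}

\begin{remark}
By the result announced in \cite{HJL}, the hypothesis of Corollary \ref{count} would hold for every non-uniruled $X$. For the last assertion, the Campana--Peternell inequality announced in \cite{OA} would also suffice. Theorems \ref{iitaka}, \ref{structure} and \ref{abelian} depend on neither.
\end{remark}

Finally, our proofs use projectivity in an essential way, notably through reduction modulo $p$, and they leave the following open.

\begin{question}
Does Theorem \ref{structure} hold for compact K\"ahler manifolds, if $A\times Y$ is replaced by a principal torus bundle over $Y$?
\end{question}

\end{document}
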